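\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Ri}{\mathcal{R}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\Bi}{\mathcal{B}}
\newcommand{\ep}{\epsilon}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{rema}[theo]{Remark}
\newtheorem{defi}[theo]{Definition}
\newtheorem*{remak}{Concluding remarks}

\title{Global regularity and decay for homogeneous statistical solutions of the critical dissipative surface quasi-geostrophic equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract:} This article deals with the critical dissipative surface quasi-geostrophic equation in $\RR^2$ with random, statistically homogeneous initial data. Assuming only that the mean energy is finite, we construct a global homogeneous statistical solution in the sense of Vishik and Fursikov. We show that every such solution is almost surely smooth for $t>0$ and satisfies the mean energy equality. We then prove the permanence of large eddies for data of any size: if the linear evolution decays like $t^{-a}$ in all moments, with $0<a\leq 2$, then the solution differs from it by $o(t^{-a})$. The bound $a\leq 2$ is sharp. This gives the exact decay law of the mean energy for Gaussian data. We also obtain a Gaussian scaling limit for data with a finite range of dependence.

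\section{Introduction}

We study the 2D dissipative surface quasi-geostrophic equation
$$
(SQG)_\alpha:\quad\left\{
\begin{aligned}
&\partial_t\theta+u\cdot\nabla\theta+\Lambda^\alpha\theta=0,\\
&u=\Ri^\perp\theta=\nabla^\perp\Lambda^{-1}\theta,\\
&\theta(0,x)=\theta_0(x),
\end{aligned}\right.
$$
where $x\in\RR^2$, $\Lambda=(-\Delta)^{1/2}$ and $\nabla^\perp=(-\partial_2,\partial_1)$. It is a model of geophysical flows and a two-dimensional analogue of the 3D equations of fluid motion \cite{CMT}. We only consider the critical case $\alpha=1$, denoted by $(SQG)$.

The theory is well developed for decaying or periodic data. Weak solutions were constructed by Resnick \cite{Res} and Marchand \cite{Mar}. Global regularity was proved by Kiselev, Nazarov and Volberg \cite{KNV} for smooth periodic data, and by Caffarelli and Vasseur \cite{CV} for data in $L^2$. The decay of finite energy solutions was studied in \cite{CW,NS}.

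The statistical theory of turbulence deals with other data, namely random fields whose law is invariant under translations \cite{Bat}. Their samples have infinite energy, and only the mean energy $\EE|\theta_0(x)|^2$ is finite. For the Navier--Stokes equations, solutions with such data were constructed by Vishik and Fursikov \cite{VF}; see also Basson \cite{Bas}. With the same goal for $(SQG)$, Lazar \cite{La1} obtained global weak solutions for data in $\Lambda^s(H^s_{uloc})\cap L^\infty$, $1/2<s<1$, and treated smaller $s$ in \cite{La2}. Under a rotational symmetry, Albritton and Bradshaw \cite{AB} constructed smooth solutions for bounded data. They also constructed weak solutions when the averages of $|\theta_0|^p$ on large balls are bounded for some $p>2$, and left their regularity open. Ambrose, Aschoff, Cozzi and Kelliher studied bounded non-decaying solutions in the subcritical \cite{AACK1} and inviscid \cite{AACK2} cases.

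None of these results applies to the basic example of an ergodic Gaussian field, whose samples have no symmetry and do not belong to $L^2_{uloc}$. In this paper we treat all homogeneous data of finite mean energy.

Let $\Omega$ be a standard probability space with a measurable, measure preserving action $(\tau_x)_{x\in\RR^2}$. We identify a random variable $g$ with the homogeneous field $g(x)=g\circ\tau_x$, and we write $\|g\|_q=(\EE|g|^q)^{1/q}$. The operators $\Lambda^s$, $\Ri$ and $P_t=e^{-t\Lambda}$ and the spaces $H^s(\Omega)$ are defined through the spectral theorem (see Section 2).

\begin{defi}
Let $\mu$ be a translation invariant probability measure on $L^2_{loc}(\RR^2)$. A homogeneous statistical solution with initial law $\mu$ consists of such a space $\Omega$, a field $\theta_0\in L^2(\Omega)$ of law $\mu$, and a field $\theta$ which belongs to $L^2(0,T;H^{1/2}(\Omega))$ for all $T<\infty$, such that almost surely, with $u=\Ri^\perp\theta$,
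$$
\int_0^\infty\!\!\int\theta\,(\partial_t\phi+u\cdot\nabla\phi-\Lambda\phi)\,dx\,dt+\int\theta_0\,\phi(0)\,dx=0\qquad\text{for all }\phi\in C_c^\infty([0,\infty)\times\RR^2).
$$
\end{defi}

The mean energy and the mean Hamiltonian are $\En(t)=\|\theta(t)\|_2^2$ and $\Ha(t)=\|\Lambda^{-1/2}\theta(t)\|_2^2\in[0,\infty]$. We now state our two main results.

\begin{theo}\label{main}
Let $\mu$ be a translation invariant probability measure on $L^2_{loc}(\RR^2)$ with finite mean energy.
\begin{itemize}
\item[(i)] There exists a homogeneous statistical solution with initial law $\mu$.
\item[(ii)] Every such solution is almost surely smooth for positive times: for all $k\geq0$, the functions $\nabla^k\theta$, $\partial_t\nabla^k\theta$ and $\nabla^ku$ are locally bounded on $(0,\infty)\times\RR^2$.
\item[(iii)] Every such solution belongs to $C([0,\infty);L^2(\Omega))$ and satisfies
$$
\En(t)+2\int_0^t\|\Lambda^{1/2}\theta\|_2^2\,ds=\En(0)\qquad\text{for all }t\geq0.
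$$
\item[(iv)] If $\Ha(0)<\infty$, the solution in (i) can be chosen so that
\begin{equation}\label{ham}
\Ha(t)+2\int_0^t\En(s)\,ds\leq\Ha(0)\qquad\text{for a.e. }t>0.
\end{equation}
If in addition $\|\theta_0\|_3<\infty$, every solution satisfies \eqref{ham}.
\end{itemize}
\end{theo}

The classical decay laws of homogeneous turbulence are derived from the hypothesis of the permanence of large eddies \cite{Bat,Cor,Saf}. It states that the nonlinear term does not alter the leading part of the spectrum at small wave numbers. Our second result proves this hypothesis for $(SQG)$, without any smallness assumption.

\begin{theo}\label{decay}
Let $\theta$ be a homogeneous statistical solution.
\begin{itemize}
\item[(i)] If $\Ha(0)<\infty$ and \eqref{ham} holds, then $\|\theta(t)-P_t\theta_0\|_1=o(t^{-1})$ as $t\to\infty$.
\item[(ii)] Let $0<a\leq2$, and assume that
\begin{equation}\label{hyp}
\|P_t\theta_0\|_q\leq C_q(1+t)^{-a}\qquad\text{for all }t\geq0\text{ and all }q<\infty.
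\end{equation}
Then $\|\theta(t)-P_t\theta_0\|_q=o(t^{-a})$ for all $q<\infty$.
\item[(iii)] Statement (ii) is false for every $a>2$.
\end{itemize}
\end{theo}

Below, $\nu_g$ is the spectral measure of $g$, $B_r$ is the ball of radius $r$ centered at the origin, and $p_t$ is the kernel of $P_t$.

\begin{coro}\label{laws}
(i) Let $\theta_0$ be a centered Gaussian field of finite variance such that $\nu_{\theta_0}(B_r)\sim Ar^{2a}$ as $r\to0$, with $A>0$ and $0<a\leq2$. Then every homogeneous statistical solution satisfies
$$
\En(t)\sim A\,\Gamma(2a+1)\,(2t)^{-2a}\qquad\text{as }t\to\infty.
$$
In particular, if the covariance is integrable with integral $\sigma^2>0$, then $\En(t)\sim\sigma^2/(8\pi t^2)$.

(ii) Let $\theta_0$ be centered, with finite variance and a finite range of dependence. Let $\sigma^2$ be the integral of its covariance, and let $\theta$ be a solution satisfying \eqref{ham}. As $t\to\infty$, the field $(s,x)\mapsto t\,\theta(ts,tx)$, $s>0$, converges in finite dimensional distributions to the centered Gaussian field of covariance $\sigma^2p_{s+s'}(x-x')$. Moreover $t\,\EE|\theta(t)|\to\sigma/(2\pi)$.
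\end{coro}

\begin{rema}
Theorem \ref{main} (ii) follows from a deterministic result, Theorem \ref{reg}. That theorem also shows that the unbounded solutions of \cite{AB} are smooth (see Remark \ref{ab}).
\end{rema}

Let us describe the difficulties. In the local energy estimate on $B_R$, the flux $R^{-1}\iint|u|\theta^2$ is cubic, so the mean energy does not control its expectation. The Sobolev inequality bounds it by $CR^2$, which is the size of the energy itself. Finite mean energy is therefore a borderline assumption. The ergodic theorem gives the small gain $\|u\|_{L^2_tL^4(B_R)}=o(R)$. This does not suffice for the usual iteration on shrinking balls, and we iterate on growing balls instead. For large times the equation is critical, and no decorrelation is known for the solution. We use the Hamiltonian in place of decorrelation. It controls the stress whose double divergence is the nonlinear term, and its local version excludes rare intense eddies at large scales.

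Several tools come from earlier work. The existence proof follows the compactness method of \cite{VF}. The commutator argument of Section 3 is that of \cite{DL,CET}, and the test functions of Section 5.2 are those of the Moser iteration for nonlocal equations \cite{FK}. The cancellation in the nonlinear term goes back to \cite{Res,Mar}; see \cite{IM} for its double divergence form. Section 6 adapts the Fourier splitting of Schonbek and Wiegner \cite{Sch,Wie} and the uniformly local estimates of Lemari\'e-Rieusset \cite{LR}.

Section 2 fixes the notations. We prove the energy equality in Section 3 and the existence in Section 4. Section 5 contains the regularity theory, and Section 6 the proofs of Theorem \ref{decay} and Corollary \ref{laws}.

\section{Preliminaries and notations}

We write $A\lesssim B$ for $A\leq CB$, and $\langle x\rangle=1+|x|$. We fix $\varphi\in C_c^\infty(B_2)$ with $0\leq\varphi\leq1$ and $\varphi=1$ on $B_1$, and we set $\varphi_R=\varphi(\cdot/R)$. We also fix a radial mollifier $\rho\in C_c^\infty(B_1)$, and we set $g_\ep=\rho_\ep*g$. With $\delta_yg(x)=g(x-y)-g(x)$, let
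$$
\Bi(f,g)(x)=\frac1{4\pi}\int\frac{\delta_yf(x)\,\delta_yg(x)}{|y|^3}\,dy,\qquad\text{so that}\qquad\int f\Lambda g\,dx=\int\Bi(f,g)\,dx.
$$
We will use the embedding $\dot H^{1/2}(\RR^2)\subset L^4(\RR^2)$ and its local version
\begin{equation}\label{sob}
\|g\|_{L^4(B_R)}^2\lesssim\int_{B_R}\big(\Bi(g,g)+R^{-1}g^2\big)\,dx.
\end{equation}
The Poisson kernel is $p_s(x)=\frac{s}{2\pi}(s^2+|x|^2)^{-3/2}$. It satisfies $\|\nabla^jp_s\|_{L^1}=C_js^{-j}$ and $\|\nabla\Ri p_s\|_{L^1}=Cs^{-1}$. We put
$$
M_n=\int_{1/n}^nP_s\,ds,\qquad Q_n=\Lambda M_n=P_{1/n}-P_n.
$$
The symbols of $M_n$ and $Q_n$ increase to $|k|^{-1}$ and $\mathbf 1_{k\neq0}$. If $K\in L^1(\RR^2)$ has integral zero, then $Q_nK\to K$ in $L^1$.

\medskip

We now recall some facts on homogeneous fields. Any translation invariant law on $L^2_{loc}$ is that of a field $g\circ\tau_x$: take $\Omega=L^2_{loc}$ with the shifts, and let $g$ be the Lebesgue value at the origin. For $g\in L^2(\Omega)$, the spectral measure is defined by $\EE[g(x)g(0)]=\int e^{ik\cdot x}d\nu_g(k)$. Stone's theorem defines the multipliers $m(D)$, with $\|m(D)g\|_2^2=\int|m|^2d\nu_g$. The symbol of $\Ri$ is $ik/|k|$, with value $0$ at $k=0$, and $H^s(\Omega)$ is the domain of $\Lambda^s$. We have
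$$
\EE\,\Bi(g,g)=\|\Lambda^{1/2}g\|_2^2.
$$
If $m=\hat K$ with $K\in L^1$, then $m(D)g=K*g$ and $\|K*g\|_q\leq\|K\|_{L^1}\|g\|_q$. By transference \cite{CoW}, $\Ri$ is bounded on $L^q(\Omega)$ for $1<q<\infty$. By Wiener's ergodic theorem \cite{Wi}, the averages on $B_R$ of a field $g\in L^1(\Omega)$ converge almost surely as $R\to\infty$, and the limit has expectation $\EE g$.

Let $\theta$ be a homogeneous statistical solution. Then $u\theta\in L^1((0,T)\times\Omega)$. For $K\in C_c^\infty$, and by density for $K\in W^{2,1}(\RR^2)$, the equation gives in $L^1(\Omega)$
\begin{equation}\label{int}
K*\theta(t)=K*\theta_0-\int_0^t\big(\nabla K*(u\theta)+\Lambda K*\theta\big)\,ds.
\end{equation}
Taking the time dependent kernel $p_{\ell+t-s}$, we obtain for $\ell>0$
\begin{equation}\label{duh}
P_\ell\theta(t)=P_{\ell+t}\theta_0-\int_0^t\nabla p_{\ell+t-s}*(u\theta)(s)\,ds.
\end{equation}
The kernels $\Ri^\perp\partial_j\rho$ are $O(\langle x\rangle^{-3})$ and have integral zero. Hence, taking $K=\nabla^\perp M_n\rho$ and letting $n\to\infty$,
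\begin{equation}\label{vel}
\rho*u(t)=\rho*\Ri^\perp\theta_0-\int_0^t\Big(\sum_j(\Ri^\perp\partial_j\rho)*(u_j\theta)+\nabla^\perp\rho*\theta\Big)\,ds.
\end{equation}
These identities hold for a.e. $t$, and for all $t$ once $\theta$ is known to be continuous in time.

\section{The energy equality}

Since $u$ is divergence free, the mollified equation reads
\begin{equation}\label{moll}
\partial_t\theta_\ep+u\cdot\nabla\theta_\ep+\Lambda\theta_\ep=r_\ep,\qquad r_\ep=-\int\nabla\rho_\ep(y)\cdot\delta_yu\;\delta_y\theta\,dy.
\end{equation}
The Cauchy--Schwarz inequality gives the pointwise bound
\begin{equation}\label{comm}
|r_\ep|+|(u_\ep-u)\cdot\nabla\theta_\ep|\lesssim\int_{|y|<\ep}\frac{|\delta_yu|^2+|\delta_y\theta|^2}{|y|^3}\,dy.
\end{equation}
By dominated convergence, the right-hand side tends to $0$ in $L^1((0,T)\times\Omega)$ for a statistical solution. It tends to $0$ in $L^1_{loc}$ for deterministic functions $\theta,u\in L^2_tH^{1/2}_{loc}$.

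\begin{prop}\label{entropy}
Every homogeneous statistical solution belongs to $C([0,\infty);L^2(\Omega))$. If $\beta\in C^2(\RR)$ is convex, $\beta(0)=\beta'(0)=0$ and $\EE\beta(\theta_0)<\infty$, then
\begin{equation}\label{ent}
\EE\beta(\theta(t))+\int_0^t\EE\,\Bi(\theta,\beta'(\theta))\,ds=\EE\beta(\theta_0)\qquad\text{for all }t\geq0.
\end{equation}
Moreover, for $0\leq s<t$,
\begin{equation}\label{contr}
\|\theta(t)-P_{t-s}\theta(s)\|_1\leq2(t-s)^{1/2}\,\|\theta(s)\|_2\,\|\Lambda^{1/2}\theta(s)\|_2.
\end{equation}
\end{prop}

\noindent{\bf Proof.} Suppose that $z\in W^{1,1}_tL^1(\Omega)$, that $z(t)\in H^1(\Omega)$ for a.e. $t$, and that $\partial_tz+u\cdot\nabla z+\Lambda z=f$. If $\beta'$ and $\beta''$ are bounded, then $\beta(z)\in H^1(\Omega)$ and $\EE[u\cdot\nabla\beta(z)]=0$. Therefore
\begin{equation}\label{chain}
\frac{d}{dt}\EE\beta(z)+\EE\,\Bi(z,\beta'(z))=\EE[\beta'(z)f].
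\end{equation}
The second term is nonnegative. Letting $\beta$ tend to the absolute value, we get $\frac{d}{dt}\|z\|_1\leq\|f\|_1$.

With $z=\theta_\ep-\theta_{\ep'}$, this shows that $\theta_\ep$ converges in $C([0,T];L^1(\Omega))$. We next take $z=\theta_\ep$ in \eqref{chain}. In $L^2(0,T;H^{1/2}(\Omega))$ we have $\theta_\ep\to\theta$ strongly and $\beta'(\theta_\ep)\to\beta'(\theta)$ weakly. This gives \eqref{ent} when $\beta'$ and $\beta''$ are bounded. In general we approximate $\beta''$ by an increasing sequence of nonnegative compactly supported functions, and we use monotone convergence in each term.

The choice $\beta(r)=r^2$ gives the energy equality. Thus $\|\theta(t)\|_2$ is continuous, and the continuity in $L^1(\Omega)$ improves to $L^2(\Omega)$.

Finally, assume that $\theta(s)\in H^{1/2}(\Omega)$, and take $z=\theta_\ep(t)-P_{t-s}\theta(s)$. Then $f=r_\ep-u\cdot\nabla P_{t-s}\theta(s)$, and
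$$
\|u(t)\cdot\nabla P_{t-s}\theta(s)\|_1\leq\|\theta(s)\|_2\,(t-s)^{-1/2}\|\Lambda^{1/2}\theta(s)\|_2.
$$
We integrate in time and let $\ep\to0$ to obtain \eqref{contr}. \qed

\medskip

This proves Theorem \ref{main} (iii). It also shows that $\|\theta(t)\|_q$ is nonincreasing when $\theta_0\in L^q(\Omega)$, $2\leq q<\infty$. For the Hamiltonian we use the quantities
$$
\Ha_n(g)=\EE[gM_ng]=\int_{1/n}^n\|P_{s/2}g\|_2^2\,ds,\qquad\En_n(g)=\EE[gQ_ng]=\int_{1/n}^n\|\Lambda^{1/2}P_{s/2}g\|_2^2\,ds.
$$
The first one increases to $\|\Lambda^{-1/2}g\|_2^2$. If this limit is finite, then $\nu_g(\{0\})=0$, and the second one increases to $\|g\|_2^2$.

\begin{lemm}\label{L3}
If $\Ha(0)<\infty$ and $\|\theta_0\|_3<\infty$, every solution satisfies \eqref{ham}, with equality.
\end{lemm}

\noindent{\bf Proof.} The fields $\theta$ and $u$ are bounded in $L^3(\Omega)$. We use \eqref{int} with $K=p_{s/2}$ to differentiate $\|P_{s/2}\theta\|_2^2$, and we integrate over $1/n<s<n$. This gives
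$$
\Ha_n(\theta(t))+2\int_0^t\En_n(\theta)\,dt'=\Ha_n(\theta_0)+2\int_0^t\EE[\theta\,u\cdot Q_n\Ri\theta]\,dt'.
$$
The field $Q_n\Ri\theta$ is bounded in $L^3(\Omega)$ and converges weakly to $\Ri\theta$. Since $u\cdot\Ri\theta=0$, the last term tends to $0$. \qed

\section{Passage to the limit ($n\to\infty$)}

In this section we prove parts (i) and (iv) of Theorem \ref{main}. Let $\theta_0$ be a field of law $\mu$. By truncating and mollifying it, we get homogeneous fields $\theta_0^n$ such that $\|\theta_0^n-\theta_0\|_2\leq1/n$, and such that $\theta_0^n$ and each of its derivatives are bounded by deterministic constants. We consider
$$
(SQG)_n:\qquad\partial_t\theta^n+u^n\cdot\nabla\theta^n+\Lambda\theta^n=n^{-1}\Delta\theta^n,\qquad u^n=\nabla^\perp M_n\theta^n=Q_n\Ri^\perp\theta^n,\qquad\theta^n(0)=\theta_0^n.
$$
The kernel of $M_n$ and all its derivatives are integrable. Hence Picard iteration and the maximum principle give a unique global solution in $C_b^\infty$. It depends measurably on the datum and commutes with translations, so it is a homogeneous field. We multiply the equation by $\theta^n$, then by $M_n\theta^n$, and we take expectations. Since $u^n\cdot\nabla M_n\theta^n=0$, we get
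\begin{equation}\label{unif}
\|\theta^n(t)\|_2^2+2\int_0^t\|\Lambda^{1/2}\theta^n\|_2^2\,ds\leq\|\theta_0^n\|_2^2,\qquad\Ha_n(\theta^n(t))+2\int_0^t\En_n(\theta^n)\,ds\leq\Ha_n(\theta_0^n).
\end{equation}
The first bound also controls $u^n$. Computing as in \eqref{int} and \eqref{vel}, we obtain, uniformly in $n$ and $t$,
\begin{equation}\label{dt}
\|\partial_t(K*\theta^n)\|_1+\|\partial_t(K*u^n)\|_1\leq C_K\quad(K\in C_c^\infty),\qquad\|\partial_tP_su^n\|_1\leq C/s\quad(s\geq1).
\end{equation}

Consider a set of functions which is bounded in each $L^2(0,T;H^{1/2}(B_R))$, and whose pairings with each member of a countable dense family of test functions are bounded in each $W^{1,1}(0,T)$. Such a set is relatively compact in $L^2_{loc}([0,\infty)\times\RR^2)$. By \eqref{unif}, \eqref{dt} and Markov's inequality, the laws of $(\theta_0^n,\theta^n,u^n)$ are therefore tight on
$$
\Omega=L^2_{loc}(\RR^2)\times L^2_{loc}([0,\infty)\times\RR^2)^3.
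$$
We endow $\Omega$ with a limit law, which is translation invariant, and we call $(\theta_0,\theta,u)$ the coordinates. The law of $\theta_0$ is $\mu$. By Fatou's lemma, $\theta$ and $u$ belong to $L^2(0,T;H^{1/2}(\Omega))$.

The nonlinear term of the weak formulation is a continuous function on $\Omega$. Pairings with kernels in $L^1(\RR^2)$, such as $\Lambda\phi$, also pass to the limit, because their tails are uniformly small in expectation. So the weak formulation holds almost surely.

It remains to show that $u=\Ri^\perp\theta$. For $0<r<s$, the kernel $K=\nabla^\perp\int_r^sp_z\,dz$ is integrable with integral zero, and $(P_r-P_s)u^n=(Q_nK)*\theta^n$. We let $n\to\infty$ and then $r\to0$, which gives
$$
u-P_su=\Ri^\perp\theta-P_s\Ri^\perp\theta.
$$
By \eqref{dt} we have $\|P_su^n(t)\|_1\leq\|P_s\Ri^\perp\theta_0\|_2+1/n+Ct/s$. Since the symbol of $\Ri$ vanishes at the origin, $P_s\Ri^\perp g\to0$ as $s\to\infty$ for all $g\in L^2(\Omega)$. Hence $P_su$ and $P_s\Ri^\perp\theta$ tend to $0$ in $L^1((0,T)\times\Omega)$. This proves (i).

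Assume now that $\Ha(0)<\infty$. The symbol of $M_n$ is at most $n$, so $\Ha_n(\theta_0^n)^{1/2}\leq\Ha(0)^{1/2}+n^{-1/2}$. On the left of the second inequality of \eqref{unif} we may replace $\Ha_n,\En_n$ by $\Ha_j,\En_j$, for $j\leq n$. These are integrals of mean squares of convolutions with integrable kernels. We integrate against a nonnegative function of $t$, let $n\to\infty$ by Fatou's lemma, and then let $j\to\infty$. This gives \eqref{ham}. Together with Lemma \ref{L3}, it proves (iv). \qed

\section{The regularity}

The main result of this section is deterministic. The kernel of $\nabla\Ri^\perp$ is $O(|x|^{-3})$, so this operator is well defined on the functions considered below.

\begin{theo}\label{reg}
Let $\theta\in L^2(0,T;H^{1/2}_{loc}(\RR^2))$ satisfy
\begin{equation}\label{growth}
\|\theta\|_{L^2(0,T;L^2(B_R))}=O(R),\qquad\|\theta\|_{L^2(0,T;L^4(B_R))}=o(R)\qquad\text{as }R\to\infty.
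\end{equation}
Let $u\in L^2_{loc}([0,T]\times\RR^2)$ be such that $\nabla u=\nabla\Ri^\perp\theta$ and $\int\rho u\,dx\in L^\infty(0,T)$. Assume that $\partial_t\theta+\nabla\cdot(u\theta)+\Lambda\theta=0$ in the sense of distributions. Then $\nabla^k\theta$, $\partial_t\nabla^k\theta$ and $\nabla^ku$ are locally bounded on $(0,T]\times\RR^2$ for all $k\geq0$.
\end{theo}

\subsection{Known linear estimates in the critical case}

\begin{prop}\label{lin}
Let $v$ and $F$ belong to $L^\infty(0,T;H^m(\RR^2))$ for all $m$, with $\nabla\cdot v=0$. Let $z$ solve $\partial_tz+v\cdot\nabla z+\Lambda z=F$ with $z(0)=0$.
\begin{itemize}
\item[(a)] We have $\|z\|_{L^\infty L^1}\leq\|F\|_{L^1L^1}$ and $\|z\|_{L^\infty L^\infty}\leq C_T\|F\|_{L^\infty L^8}$.
\item[(b)] There are $\gamma\in(0,1/2]$ and $C$, depending only on $T$ and $\|v\|_{L^\infty BMO}$, such that $\|z\|_{L^\infty C^\gamma}\leq C\|F\|_{L^\infty L^8}$.
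\item[(c)] For $k\geq0$ and $0<\gamma<1$, we have $\|z\|_{L^\infty C^{k+1,\gamma}}\leq C\|F\|_{L^\infty C^{k,\gamma}}$, where $C$ depends only on $T$, $k$, $\gamma$ and $\|v\|_{L^\infty C^{k,\gamma}}$.
\end{itemize}
\end{prop}

\noindent{\bf Proof.} The evolution operator $S(t,s)$ is a contraction on each $L^p$ \cite{CC}. Theorems 1 and 2 of \cite{CV}, with scaling and Galilean invariance, give
$$
\|S(t,s)f\|_{L^\infty}\leq C(t-s)^{-1}\|f\|_{L^2},\qquad[S(t,s)f]_{C^\gamma}\leq C(t-s)^{-\gamma}\|f\|_{L^\infty}.
$$
The first constant is universal. In the second estimate, $C$ and $\gamma$ depend only on $\|v\|_{L^\infty BMO}$; see also \cite{MM}. By interpolation, the norm of $S(t,s)$ from $L^8$ to $L^\infty$ is at most $C(t-s)^{-1/4}$. Duhamel's formula then gives (a) and (b). For $k=0$, (c) is the Schauder estimate of Silvestre \cite{Sil}. The general case follows by differentiating the equation. \qed

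\subsection{Local $L^p$ estimates}

We work under the assumptions of Theorem \ref{reg}, and constants may depend on the solution. By \eqref{growth}, the tail
$$
\mathcal T(t)=\int|\theta(t,y)|\langle y\rangle^{-3}dy
$$
belongs to $L^2(0,T)$. For $R\geq1$ we write $u=\Ri^\perp(\varphi_{2R}\theta)+U_R$. Then, for $k\geq1$,
\begin{equation}\label{far}
\nabla U_R=\nabla\Ri^\perp\big((1-\varphi_{2R})\theta\big),\qquad\|\nabla^kU_R\|_{L^\infty(B_R)}\lesssim\int_{|y|\geq2R}\frac{|\theta|}{|y|^3}\,dy,
\end{equation}
and
\begin{equation}\label{mean}
\int\rho\,U_R\,dx=\int\rho\,u\,dx+\int\varphi_{2R}\,\theta\,\Ri^\perp\rho\,dx,\qquad|\Ri^\perp\rho|\lesssim\langle x\rangle^{-2}.
\end{equation}
Summing over dyadic annuli, we find $\|U_R\|_{L^2(0,T;L^\infty(B_R))}\lesssim\log(2R)$. Hence $u$ is a divergence free field in $L^2(0,T;H^{1/2}_{loc})$, and
\begin{equation}\label{small}
\|u\|_{L^2(0,T;L^4(B_R))}\lesssim\|\theta\|_{L^2(0,T;L^4(B_{4R}))}+R^{1/2}\log(2R)=o(R).
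\end{equation}

Let $\beta\in C^2(\RR)$ with $\beta'$ and $\beta''$ bounded. We multiply \eqref{moll} by $\varphi_R^2\beta'(\theta_\ep)$ and let $\ep\to0$, using \eqref{comm}. In $\mathcal D'(0,T)$ we get
\begin{equation}\label{loc}
\frac{d}{dt}\int\varphi_R^2\beta(\theta)\,dx+\int\Bi\big(\theta,\varphi_R^2\beta'(\theta)\big)\,dx=\int\beta(\theta)\,u\cdot\nabla\varphi_R^2\,dx.
\end{equation}
Suprema in time will be essential suprema.

\begin{lemm}\label{L2}
For each $t_0>0$, we have $\sup_{t_0<t<T}\int_{B_R}\theta^2\,dx\leq CR^2$ for all $R\geq1$. In particular $\mathcal T\in L^\infty(t_0,T)$.
\end{lemm}

\noindent{\bf Proof.} Take $\beta$ convex with $0\leq\beta(r)\leq r^2$, and set $h(t)=\int\varphi_R^2\beta(\theta)\,dx$. By convexity \cite{CC}, the second term of \eqref{loc} is at least $\int\beta(\theta)\Lambda(\varphi_R^2)\,dx$. Therefore
$$
h'\lesssim R^{-1}\|u\|_{L^4(B_{2R})}\|\theta\|_{L^4(B_{2R})}\,h^{1/2}+\int\frac{R^2\,\theta^2}{(R+|x|)^3}\,dx.
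$$
By \eqref{growth} and \eqref{small}, the coefficient of $h^{1/2}$ and the last term have time integrals $O(R)$. Thus $h(t)\lesssim h(s)+R^2$ for $s<t$. We average over $s\in(0,t_0)$ and let $\beta(r)$ increase to $r^2$. \qed

\medskip

It follows that $\theta^2|u|$ is locally integrable for $t>0$. By dominated convergence, \eqref{loc} then holds as soon as $\beta''$ is bounded.

Let $p\geq4$ and $M\geq1$. We define $\beta$ and $G$ by
$$
\beta''(r)=G'(r)^2=\min(|r|,M)^{p-2},\qquad G'\geq0,\qquad\beta(0)=\beta'(0)=G(0)=0.
$$
With constants depending only on $p$, we have
$$
\beta(r)\approx G(r)^2\approx r^2\min(|r|,M)^{p-2},\qquad|\beta'|\approx|G|\,G',\qquad|\beta'|\lesssim1+\beta.
$$

\begin{lemm}\label{diss}
Let $g=G(\theta)$. There are $c,C>0$, depending only on $p$, such that
$$
\int\Bi\big(\theta,\varphi_R^2\beta'(\theta)\big)\,dx\geq c\|\varphi_Rg\|_{L^4}^2-\frac CR\int_{B_{4R}}g^2\,dx-C\,\mathcal T\int\varphi_R^2\,(1+\beta(\theta))\,dx.
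$$
\end{lemm}

\noindent{\bf Proof.} We put $\phi=\varphi_R$, and we indicate by a subscript the point where a function is evaluated. The left-hand side equals $\frac1{4\pi}\iint I\,|x-y|^{-3}dx\,dy$, where
$$
I=(\theta_x-\theta_y)\big(\phi_x^2\beta'(\theta_x)-\phi_y^2\beta'(\theta_y)\big).
$$
By symmetry we may assume that $\phi_x\geq\phi_y$. We write
$$
I=\phi_x^2(\theta_x-\theta_y)\big(\beta'(\theta_x)-\beta'(\theta_y)\big)+(\phi_x^2-\phi_y^2)\,\beta'(\theta_y)(\theta_x-\theta_y).
$$
By the Cauchy--Schwarz inequality, the first term is at least $\phi_x^2(g_x-g_y)^2$. On at least half of the interval between $\theta_y$ and $\theta_x$ we have $|r|\geq|\theta_y|/4$, and so $G'(r)\gtrsim G'(\theta_y)$. Hence
$$
|\beta'(\theta_y)|\,|\theta_x-\theta_y|\lesssim|g_y|\,|g_x-g_y|.
$$
Since $\phi_x^2-\phi_y^2\leq2\phi_x(\phi_x-\phi_y)$, Young's inequality gives
$$
I\geq\tfrac12\phi_x^2(g_x-g_y)^2-C(\phi_x-\phi_y)^2g_y^2\geq\tfrac14(\phi_xg_x-\phi_yg_y)^2-C(\phi_x-\phi_y)^2g_y^2.
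$$
We use this bound for $x,y\in B_{4R}$, noting that $\int(\phi_x-\phi_y)^2|x-y|^{-3}dx\lesssim1/R$.

The other pairs with $\phi_x\neq0$ satisfy $x\in B_{2R}$ and $y\notin B_{4R}$. For them $|x-y|\gtrsim\langle y\rangle$, and
$$
I\geq\phi_x^2g_x^2-|\theta_y|\,\phi_x^2\,|\beta'(\theta_x)|.
$$
After integration, the positive terms control $\|\phi g\|_{\dot H^{1/2}}^2$, and hence $\|\phi g\|_{L^4}^2$. \qed

\begin{prop}\label{Lp}
For each $p\in\{2,4,8,\dots\}$ and each $t_0>0$, there are $b$ and $C$ such that
$$
\sup_{t_0<t<T}\int_{B_R}|\theta|^p\,dx+\int_{t_0}^T\|\theta\|_{L^{2p}(B_R)}^p\,dt\leq CR^b\qquad\text{for all }R\geq1.
$$
\end{prop}

\noindent{\bf Proof.} For $p=2$ this holds with $b=2$, by Lemma \ref{L2} and \eqref{growth}. Let $p\geq4$, and assume the result for $p/2$. We multiply that estimate by a large negative power of $R$ and sum over dyadic $R$. It follows that for a.e. $t_1\in(t_0/2,t_0)$ there are $A$ and $b\geq2$ with
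$$
\int_{B_R}|\theta(t_1)|^p\,dx\leq AR^b\qquad\text{for all }R\geq1.
$$
We fix such a $t_1$ from which \eqref{loc} can be integrated for all integers $M$ and $R$. With $g=G(\theta)$, let
$$
Y(R)=\sup_{t_1<t<T}\int_{B_R}g^2\,dx+\int_{t_1}^T\|g\|_{L^4(B_R)}^2\,dt.
$$
Since $g^2\leq M^{p-2}\theta^2$, the case $p=2$ gives $Y(R)\leq C_MR^2$. All other constants will be independent of $M$.

The right-hand side of \eqref{loc} is at most
$$
\frac CR\|u\|_{L^4(B_{2R})}\|\varphi_Rg\|_{L^4}\|g\|_{L^2(B_{2R})}\leq\frac c2\|\varphi_Rg\|_{L^4}^2+\frac{C}{R^2}\|u\|_{L^4(B_{2R})}^2\int_{B_{2R}}g^2\,dx.
$$
We apply Lemma \ref{diss}, and then Gronwall's lemma with $\mathcal T\in L^1(0,T)$. This yields
$$
Y(R)\leq A'R^b+\eta(R)\,Y(4R),\qquad\eta(R)=C\big(R^{-1}+R^{-2}\|u\|_{L^2(0,T;L^4(B_{2R}))}^2\big).
$$
By \eqref{small}, there is $R_0$, independent of $M$, such that $\eta(R)\leq4^{-b}/2$ for $R\geq R_0$. For such $R$, iterating $j$ times gives
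$$
Y(R)\leq2A'R^b+2^{-j}4^{-bj}\,C_M(4^jR)^2.
$$
Since $b\geq2$, the last term vanishes as $j\to\infty$. We conclude by letting $M\to\infty$. \qed

\subsection{Proof of Theorem \ref{reg}}

In this proof, all bounds are uniform in $t\in(t_0,T)$, for each $t_0>0$. We know that $\theta\in L^p_{loc}$ for all $p<\infty$ and that $\mathcal T$ is bounded. By \eqref{far} and \eqref{mean}, $U_R$ and all its derivatives are bounded on $B_R$. Hence $u\in L^p_{loc}$ for all $p<\infty$. Likewise, $u$ is locally in $BMO$ if $\theta\in L^\infty_{loc}$, and $u\in C^{k,\gamma}_{loc}$ if $\theta\in C^{k,\gamma}_{loc}$.

Let $\zeta=\zeta_0(t)\varphi_R(x)$, where $\zeta_0$ is smooth and vanishes for $t\leq t_0$. Let $\psi$ be the stream function of $u$ with mean zero on $B_{4R}$. We set
$$
z=\zeta\theta,\qquad v=\mathbf 1_{t>t_0}\nabla^\perp(\varphi_{2R}\psi).
$$
The field $v$ is divergence free and compactly supported. It has the local regularity of $u$, and it equals $u$ where $\zeta\neq0$. We have
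$$
\partial_tz+\nabla\cdot(vz)+\Lambda z=F,\qquad F=\theta(\partial_t\zeta+u\cdot\nabla\zeta)+[\Lambda,\zeta](\varphi_{4R}\theta)-\zeta\Lambda\big((1-\varphi_{4R})\theta\big).
$$
The commutator $[\Lambda,\zeta]$ is an operator of order $0$. The last term is compactly supported, and its spatial derivatives are bounded by multiples of $\mathcal T$. Thus $F\in L^2\cap L^8$. Moreover $F\in C^{k,\gamma}$ if $\theta\in C^{k,\gamma}_{loc}$.

Let $z^\ep$ be the solution of the linear problem with drift $v_\ep$, source $F_\ep$ and zero datum. By \eqref{comm}, the mollified function $z_\ep$ solves the same problem up to a source which tends to $0$ in $L^1L^1$. Hence $z^\ep\to z$ in $L^1L^1$, and the bounds of Proposition \ref{lin} apply to $z$.

Since $R$ and $t_0$ are arbitrary, (a) shows that $\theta$ is locally bounded. Then $v\in BMO$, and (b) shows that $\theta$ is H\"older continuous in $x$ on each ball. Repeated use of (c), on smaller balls at each step, bounds all spatial derivatives of $\theta$ and $u$. The equation then bounds $\partial_t\nabla^k\theta$. \qed

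\begin{rema}\label{ab}
The unbounded solutions of \cite{AB} belong to $L^2_tH^{1/2}_{loc}$, and $\int\rho u\,dx=0$ by symmetry. Their local energy estimates and the Sobolev embedding give $\|\theta\|_{L^\infty_tL^2(B_R)}\lesssim R$ and $\|\theta\|_{L^p_tL^{2p}(B_R)}\lesssim R^{2/p}$, with $p>2$. By interpolation they satisfy \eqref{growth}, so they are smooth for $t>0$.
\end{rema}

\subsection{Proof of Theorem \ref{main} (ii)}

We check that the assumptions of Theorem \ref{reg} hold almost surely for each integer $T$. The random variable $\int_0^T(\theta^2+\Bi(\theta,\theta))\,dt$ is integrable. Hence $\theta\in L^2(0,T;H^{1/2}_{loc})$ almost surely, and the first part of \eqref{growth} follows from the ergodic theorem.

For $K\in C_c^\infty$ we have $\partial_jK*u=(\partial_j\Ri^\perp K)*\theta$, so $\nabla u=\nabla\Ri^\perp\theta$. The integrand in \eqref{vel} lies in $L^1((0,T)\times\Omega)$, so $\int\rho u\,dx$ is almost surely bounded on $(0,T)$.

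For the second part of \eqref{growth}, let $g^\lambda=(|\theta|-\lambda)_+$ with $\lambda>0$. By \eqref{sob},
$$
\|\theta\|_{L^4(B_R)}^2\lesssim\lambda^2R+\int_{B_R}\big(\Bi(g^\lambda,g^\lambda)+R^{-1}\theta^2\big)\,dx.
$$
We integrate in time and apply the ergodic theorem. This gives
$$
\EE\,\limsup_{R\to\infty}R^{-2}\|\theta\|_{L^2(0,T;L^4(B_R))}^2\lesssim\int_0^T\EE\,\Bi(g^\lambda,g^\lambda)\,dt.
$$
We have $|\delta_yg^\lambda|\leq|\delta_y\theta|$, and $g^\lambda\to0$ pointwise as $\lambda\to\infty$. By dominated convergence the right-hand side tends to $0$. \qed

\section{The large time behavior}

\subsection{The nonlinear term at large scales}

\begin{lemm}\label{stress}
Let $1\leq q<\infty$, $\theta\in L^{2q}(\Omega)$ and $u=\Ri^\perp\theta$. Then
\begin{equation}\label{one}
\|\nabla p_\ell*(u\theta)\|_q\leq C_q\,\ell^{-1}\|\theta\|_{2q}^2.
\end{equation}
If $I_q=\int_0^\infty\|P_z\theta\|_{2q}^2\,dz$ is finite, there is a matrix field $\Sigma$ with $\|\Sigma\|_q\leq C_qI_q$ and $u\theta=-(\nabla\cdot\Sigma)^\perp$. Consequently
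\begin{equation}\label{two}
\|\nabla p_\ell*(u\theta)\|_q\leq C_q\,\ell^{-2}I_q.
\end{equation}
For $q=1$ we have $I_1=\frac12\|\Lambda^{-1/2}\theta\|_2^2$.
\end{lemm}

\noindent{\bf Proof.} The bound \eqref{one} follows from H\"older's inequality. Put $W=P_z\theta$ and $V=P_z\Ri\theta$. Then $\partial_zW=\nabla\cdot V$, $\partial_zV=-\nabla W$, and $V$ is curl free. Therefore
$$
\partial_z(WV)=\nabla\cdot\Big(V\otimes V-\tfrac12\big(|V|^2+W^2\big)\mathrm{Id}\Big).
$$
We define $\Sigma$ as the integral over $z>0$ of the matrix in brackets. In $L^q(\Omega)$, the product $WV$ tends to $\theta\Ri\theta$ as $z\to0$, and to $0$ as $z\to\infty$. Hence $\theta\Ri\theta=-\nabla\cdot\Sigma$, and \eqref{two} follows. The value of $I_1$ is given by the spectral theorem. \qed

\medskip

From now on $\theta$ is a homogeneous statistical solution, and we put
$$
J_q(\ell,t)=\int_0^t\|\nabla p_\ell*(u\theta)(s)\|_q\,ds.
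$$
Given $t>0$, the energy equality provides $s_0\in[t/4,t/2]$ with $\|\Lambda^{1/2}\theta(s_0)\|_2^2\leq2\En(t/4)/t$. We write
$$
\theta(t)-P_t\theta_0=w_1+w_2,\qquad w_1=\theta(t)-P_{t-s_0}\theta(s_0),\qquad w_2=P_{t-s_0}\theta(s_0)-P_t\theta_0.
$$
By \eqref{contr} and \eqref{duh},
\begin{equation}\label{w}
\|w_1\|_1\lesssim\En(t/4),\qquad\|w_2\|_q\leq J_q(t/2,t).
\end{equation}

\noindent{\bf Proof of Theorem \ref{decay} (i).} By \eqref{w}, Lemma \ref{stress} and \eqref{ham},
$$
t\,\|\theta(t)-P_t\theta_0\|_1\lesssim t\,\En(t/4)+\int_0^\infty\min\Big(\En(s),\frac{\Ha(0)}{t}\Big)\,ds.
$$
The function $\En$ is nonincreasing and integrable, so both terms tend to $0$. \qed

\subsection{A local estimate for the Hamiltonian}

In this subsection and the next one we assume \eqref{hyp}. Then $\theta(t)$ and $u(t)$ are bounded in each $L^q(\Omega)$, $q<\infty$, uniformly in $t$. Constants may depend on $q$. The important feature of the next proposition is that the exponents do not.

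\begin{prop}\label{first}
Let $b=\min(a,1)/16$, $t\geq1$ and $\ell=t^{1-b/6}$. Then
$$
\sup_{0\leq s\leq t}\|P_\ell\theta(s)\|_q\lesssim t^{-b/2}\qquad\text{for all }q<\infty.
$$
\end{prop}

\noindent{\bf Proof.} Let $L=t^{1+b/6}$ and $\kappa=t/L=t^{-b/6}$. We replace $\theta$ by the solution $\theta(Ls,Lx)$, which we study for $0\leq s\leq\kappa$. Its moments are bounded uniformly in $L$, and now $\|P_r\theta_0\|_q\lesssim(1+rL)^{-a}$. We may assume that $q\geq2$.

For a random variable $X\geq0$, let $X^*=\sum_{j\in\ZZ^2}\langle j\rangle^{-3}X\circ\tau_j$. Then $\|X^*\|_q\lesssim\|X\|_q$. We set
$$
N(s)=\|\varphi\theta(s)\|_{\dot H^{-1/2}(\RR^2)}+\Big|\int\rho\,u(s)\,dx\Big|.
$$
By a partition of unity,
\begin{equation}\label{pair}
\Big|\int\theta f\,dx\Big|\lesssim N^*\,\sup_{j\in\ZZ^2}\,\langle j\rangle^3\|\varphi(\cdot-j)f\|_{H^{1/2}}.
\end{equation}

\emph{The initial value.} We write $K*\theta_0=(K-P_rK)*\theta_0+K*P_r\theta_0$ with $r=L^{-1/2}$. This gives $\|K*\theta_0\|_q\lesssim L^{-8b}\|K\|_{W^{2,1}}$. We apply it to $K(x)=\varphi(-x)e^{ik\cdot x}$ and integrate in $k$. By Minkowski's inequality, $\|\varphi\theta_0\|_{H^{-4}}$ is $O(L^{-8b})$ in $L^q(\Omega)$. By interpolation with $L^2$, and because the support is fixed, $\|\varphi\theta_0\|_{\dot H^{-1/2}}$ is $O(L^{-b})$ in $L^q(\Omega)$. Moreover
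$$
\|\rho*\Ri^\perp\theta_0\|_q\leq\int_0^\infty\|\nabla P_{r/2}\rho\|_{L^1}\|P_{r/2}\theta_0\|_q\,dr\lesssim\int_0^\infty\frac{dr}{(1+r)(rL)^b}\lesssim L^{-b}.
$$
Hence $\|N(0)\|_q\lesssim L^{-b}$.

\emph{The evolution.} The solution is smooth for $s>0$, by Theorem \ref{main}. With $\Phi=\varphi\Lambda^{-1}(\varphi\theta)$, we have
$$
\frac12\frac{d}{ds}\|\varphi\theta\|_{\dot H^{-1/2}}^2+\|\varphi\theta\|_{L^2}^2=\int\theta\,u\cdot\nabla\Phi\,dx-\int\theta\,[\Lambda,\varphi]\Lambda^{-1}(\varphi\theta)\,dx.
$$
The commutator $[\Lambda,\varphi]$ has order $0$. Away from $B_2$, the function $[\Lambda,\varphi]\Lambda^{-1}(\varphi\theta)$ equals $\Lambda\Phi$, which is $O(N|x|^{-3})$ together with its derivatives. By \eqref{pair}, the last integral is $O((N^*)^2)$.

For the other integral we use the decomposition $u=\Ri^\perp(\varphi_4\theta)+U_2$. By \eqref{far}, \eqref{mean} and \eqref{pair}, we have $\|U_2\|_{L^\infty(B_2)}\lesssim N^*$. We compute
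$$
\nabla^\perp\Phi-\varphi^2u=\nabla^\perp\varphi\;\Lambda^{-1}(\varphi\theta)+\varphi\,[\Ri^\perp,\varphi](\varphi_4\theta)-\varphi^2U_2.
$$
The first two terms are operators of order $-1$ applied to $\varphi_4\theta$. Since $H^{1/2}\subset L^4$, the right-hand side is $O(N^*)$ in $L^4$. As $u\cdot\nabla\Phi=u^\perp\cdot(\nabla^\perp\Phi-\varphi^2u)$, we obtain
\begin{equation}\label{d1}
\frac12\frac{d}{ds}\|\varphi\theta\|_{\dot H^{-1/2}}^2+\|\varphi\theta\|_{L^2}^2\lesssim(N^*)^2+\|\theta\|_{L^4(B_2)}\|u\|_{L^2(B_2)}N^*.
\end{equation}
We also have $\|u\|_{L^2(B_2)}\lesssim\|\varphi_4\theta\|_{L^2}+N^*$, and \eqref{vel} gives
\begin{equation}\label{d2}
\Big|\frac{d}{ds}\int\rho\,u\,dx\Big|\lesssim\int(1+|u|)\,|\theta|\,\langle x\rangle^{-3}dx.
\end{equation}

\emph{Conclusion.} Let
$$
X=\sup_{0<s\leq\kappa}N(s)+\|\varphi\theta\|_{L^2(0,\kappa;L^2)},\qquad Z=\kappa^{1/2}+\|\theta\|_{L^2(0,\kappa;L^4(B_2))}.
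$$
By Proposition \ref{entropy}, $N(s)\to N(0)$ in $L^2(\Omega)$, so we can integrate \eqref{d1} and \eqref{d2} from $s=0$. Their right-hand sides have bounded moments of all orders. Hence $\|X\|_q\lesssim1$ for all $q$. The Cauchy--Schwarz inequality in time also gives
$$
X\lesssim N(0)+Z^{1/2}X^*+(ZX^*)^*.
$$
Since $\|Z\|_q\lesssim\kappa^{1/2}$ for all $q$, H\"older's inequality yields
$$
\|X\|_q\lesssim L^{-b}+\kappa^{1/4}\|X\|_{2q}.
$$
As $\kappa$ is a fixed negative power of $L$, finitely many iterations give $\|X\|_q\lesssim L^{-b}$.

Finally, we apply \eqref{pair} to $f=p_{\ell/L}$. For $s\leq\kappa$ we get
$$
\|P_{\ell/L}\theta(s)\|_q\lesssim(L/\ell)^{3/2}L^{-b}\leq t^{-b/2},
$$
which is the result in the rescaled variables. \qed

\subsection{Proof of Theorem \ref{decay} (ii)}

Let $q\geq2$ be an even integer. We have $(r-r')(r^{q-1}-r'^{\,q-1})\gtrsim|r-r'|^q$ and $p_\ell(y)\leq\ell|y|^{-3}$. By \eqref{ent} and Jensen's inequality,
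$$
\frac{d}{dt}\|\theta\|_q^q\leq-c\int\frac{\|\delta_y\theta\|_q^q}{|y|^3}\,dy\leq-\frac c\ell\|\theta-P_\ell\theta\|_q^q\leq-\frac{c'}{\ell}\|\theta\|_q^q+\frac C\ell\|P_\ell\theta\|_q^q.
$$
Using Gronwall's lemma and then \eqref{duh}, we get for all $\ell>0$
\begin{equation}\label{split}
\|\theta(t)\|_q\lesssim e^{-ct/\ell}+\sup_{s\leq t}\|P_\ell\theta(s)\|_q\lesssim e^{-ct/\ell}+\ell^{-a}+J_q(\ell,t).
\end{equation}

We say that $\gamma>0$ is admissible if $\|\theta(t)\|_q\lesssim(1+t)^{-\gamma}$ for all $q<\infty$. By Proposition \ref{first} and the first inequality of \eqref{split}, $b/2$ is admissible. We claim that every $\gamma<a$ is admissible. To see this, we use \eqref{split} with $\ell=t^{1-\eta}$, where $\eta>0$ is arbitrarily small.

If $\gamma<1/2$ is admissible, then \eqref{one} gives
\begin{equation}\label{J1}
J_q(\ell,t)\lesssim\ell^{-1}t^{1-2\gamma}.
\end{equation}
So every exponent below $\min(a,2\gamma)$ is admissible. By iteration, every exponent below $\min(a,1)$ is admissible.

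Suppose now that $a\geq1$. Then $3/4$ is admissible, so $J_q(z,\infty)\lesssim1/z$. By \eqref{duh}, $\|P_z\theta(s)\|_q\lesssim1/z$ uniformly in $s$. For any admissible $\gamma$, it follows that
\begin{equation}\label{Iq}
\int_0^\infty\|P_z\theta(s)\|_{2q}^2\,dz\lesssim\int_0^\infty\min\big((1+s)^{-\gamma},z^{-1}\big)^2dz\lesssim(1+s)^{-\gamma}.
\end{equation}
By \eqref{two}, we obtain for all $\gamma<1$
\begin{equation}\label{J2}
J_q(\ell,t)\lesssim\ell^{-2}t^{1-\gamma}.
\end{equation}
Since $a\leq2$, this proves the claim.

We return to \eqref{w}. For every $\gamma<a$ we have $\|w_1\|_1\lesssim t^{-2\gamma}$ and $\|w_1\|_{2q}\lesssim t^{-\gamma}$. We interpolate, with $\gamma$ close to $a$, and get $\|w_1\|_q=o(t^{-a})$.

It remains to check that $J_q(t/2,t)=o(t^{-a})$. For $a<1$, this follows from \eqref{J1} with $a/2<\gamma<\min(a,1/2)$. For $1\leq a<2$, it follows from \eqref{J2} with $a-1<\gamma<1$.

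For $a=2$, \eqref{Iq} with $\gamma=3/2$ shows that $\|\Sigma(s)\|_q$ is integrable on $(0,\infty)$ for all $q$. The symbol of $\ell^2\nabla^2p_\ell$ is uniformly bounded, and it tends to $0$ at every point as $\ell\to\infty$. So $\ell^2\nabla^2p_\ell*\Sigma(s)\to0$ in $L^2(\Omega)$, and by interpolation in each $L^q(\Omega)$. Dominated convergence gives $\ell^2J_q(\ell,\infty)\to0$. \qed

\subsection{Proof of Theorem \ref{decay} (iii)}

For an integer $n\geq2$, let $k_0=(1+1/n,1/n)$, $l_0=(-1,0)$ and $m_0=k_0+l_0$. Let $\theta$ be the smooth $2\pi n$-periodic solution \cite{KNV} with datum
$$
\theta_0=\delta\big(\cos(k_0\cdot x)+\cos(l_0\cdot x)\big),\qquad0<\delta\leq1/8.
$$
It has mean zero, and its Fourier coefficients satisfy
$$
\frac{d}{dt}\hat\theta(m)+|m|\hat\theta(m)=\sum_{k+l=m}c(k,l)\hat\theta(k)\hat\theta(l),\qquad c(k,l)=\frac{k^\perp\cdot l}{2}\Big(\frac1{|k|}-\frac1{|l|}\Big).
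$$
We have $|c(k,l)|\leq|m|^2/(2\max(|k|,|l|))\leq|m|$. Put $A_j(g)=\sum_m|m|^j|\hat g(m)|$ and $w=\theta-P_t\theta_0$. For $g=\theta$ and for $g=w$, we get
$$
\frac{d}{dt}A_0(\theta)+A_1(\theta)\leq2A_0(\theta)A_1(\theta),\qquad\frac{d}{dt}A_{-2}(g)+A_{-1}(g)\leq\tfrac12A_0(\theta)A_{-1}(\theta).
$$
We deduce in turn that $A_0(\theta)\leq2\delta$, that $\int_0^\infty A_{-1}(\theta)\,dt\leq4\delta$, and that $\int_0^\infty A_{-1}(w)\,dt\leq4\delta^2$.

In Duhamel's formula for $\hat\theta(t,m_0)$, replacing $\theta$ by $P_t\theta_0$ therefore makes an error $O(\delta^3|m_0|^2)$. The main term is
$$
\frac{\delta^2}{2}\,c(k_0,l_0)\int_0^te^{-(t-s)|m_0|-s(|k_0|+|l_0|)}\,ds.
$$
Here $|c(k_0,l_0)|\approx n^{-2}$ and $|m_0|=\sqrt2/n$. For $\delta$ small, independent of $n$, we conclude that $|\hat\theta(t,m_0)|\gtrsim n^{-2}$ at time $t=n$.

We now choose $n=2^j$, $j\geq1$, with probability proportional to $j^{-2}$, and we translate the solution by a uniformly distributed point of its torus. This defines a homogeneous statistical solution. It satisfies $|P_t\theta_0|\leq2\delta e^{-t}$, so \eqref{hyp} holds for every $a$. However $\|\theta(2^j)\|_1\gtrsim j^{-2}4^{-j}$. \qed

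\subsection{Proof of Corollary \ref{laws}}

(i) The Abelian theorem for Laplace transforms gives
$$
\|P_t\theta_0\|_2^2=\int e^{-2t|k|}d\nu_{\theta_0}\sim A\,\Gamma(2a+1)(2t)^{-2a}.
$$
Since $P_t\theta_0$ is Gaussian, \eqref{hyp} holds, and we apply Theorem \ref{decay} (ii). For an integrable covariance we have $a=1$ and $A=\sigma^2/(4\pi)$.

(ii) The spectral density is bounded, so $\Ha(0)<\infty$. By Theorem \ref{decay} (i), we may replace $t\,\theta(ts,tx)$ by
$$
t\,P_{ts}\theta_0(tx)=\frac1t\int p_s(x-y/t)\,\theta_0(y)\,dy.
$$
For $K\in L^1\cap L^2$, the variable $t^{-1}\int K(y/t)\theta_0(y)\,dy$ converges in law to a centered Gaussian variable of variance $\sigma^2\|K\|_{L^2}^2$. When $\theta_0$ is bounded and $K\in C_c$, this is the central limit theorem for $m$-dependent fields \cite{Ros}. The general case follows by approximation, because the variance is at most $C\|K\|_{L^2}^2\|\theta_0\|_2^2$, where $C$ depends only on the range of dependence.

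Taking for $K$ a linear combination of Poisson kernels, we obtain the convergence in finite dimensional distributions. The variance bound gives uniform integrability. Since $\|p_1\|_{L^2}^2=1/(8\pi)$, the limit of $t\,\EE|\theta(t)|$ is $\sigma/(2\pi)$. \qed

\begin{remak}
We have not proved that the statistical solution is unique, and we do not know whether it is, even for smooth Gaussian data. The regularity, the energy equality and Theorem \ref{decay} (ii) do not depend on this question, because they hold for every solution.

When only the mean energy and the mean Hamiltonian are finite, we obtain the asymptotics in $L^1(\Omega)$ but not in $L^2(\Omega)$. We have not determined how many moments the decay law of the energy requires.

The example of Section 6.4 has correlations of infinite range. It does not exclude that the permanence of large eddies extends beyond $a=2$ for data which decorrelate quickly.
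\end{remak}

\end{document}
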